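\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\qed{\vrule height 7pt width 3pt depth 0pt}
\newenvironment{proof}{\noindent{\it Proof.} }{\qed\medskip}
\newenvironment{sketch}{\noindent{\it Proof sketch.} }{\qed\medskip}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A short proof of the potential bound for discounted NormalHedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Freund and Hsu's theorem that the average potential of discounted NormalHedge stays below $2.32$. After a slight rescaling of the potential, its average satisfies a recursion $S_{j+1}\le K S_j^{\theta}$ with $\theta<1$, and the theorem follows. The proof uses one elementary bound on $e^z$ and Jensen's inequality. It also improves the constant and removes the requirement that the discount factor be small compared with $1/\ln N$, where $N$ is the number of actions.
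\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit the discounted version, due to Freund and Hsu~\cite{FH08}, of the allocation game of Freund and Schapire~\cite{FS97}. The game has $N\ge1$ actions and a \emph{discount factor} $0<\alpha\le1$. Iteration $j=0,1,2,\ldots$ consists of three moves:
\begin{enumerate}
\item A \emph{hedger} announces a probability vector $(p_1^j,\ldots,p_N^j)$.
\item \emph{Nature} replies with gains $g_1^j,\ldots,g_N^j\in[-1,1]$.
\item The hedger collects $g_A^j=\sum_i p_i^jg_i^j$.
\end{enumerate}
The discounted \emph{regret} to action $i$ is given by
\[
R_i^0=0,\qquad R_i^{j+1}=(1-\alpha)R_i^j+g_i^j-g_A^j .
\]
Write $[x]_+=\max\{x,0\}$. The \textbf{NormalHedge} algorithm of~\cite{FH08} takes $p_i^j$ proportional to
\[
w_i^j\doteq[R_i^j]_+\exp\left(\frac{\alpha[R_i^j]_+^2}{8}\right),
\]
and plays uniformly when every weight vanishes. Its performance is measured by the \emph{average potential}
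\[
\Psi_j\doteq\frac1N\sum_{i=1}^N\Phi\bigl(\sqrt\alpha R_i^j\bigr),
\qquad\text{where}\quad \Phi(x)\doteq\exp\bigl([x]_+^2/8\bigr).
\]

The main theorem of~\cite{FH08} provides a constant $C<2.32$ such that $\Psi_j<C$ for all gains and all $j$, provided that $\alpha<1/(800\ln CN)$. We give a simpler proof, which establishes the stronger statement that
\[
\Psi_j\le\exp\left(\frac{3}{4-6\alpha}\right)
\]
for every $N$ and every $\alpha<2/3$. For $\alpha\le1/40$ the right-hand side is below $2.2$, so every regret satisfies
\[
R_i^j\le\sqrt{\frac{8\ln(2.2N)}{\alpha}} .
\]

Section~\ref{sec:nh} explains the idea and states the theorem. Section~\ref{sec:related} credits earlier work, Section~\ref{sec:compare} compares the two proofs, and Section~\ref{sec:open} lists what is left open. The complete proof is in Appendix~\ref{sec:proof}.

\section{NormalHedge}\label{sec:nh}

\subsection{Preliminaries}

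We leave the algorithm as it is and change only the quantity that the analysis follows. For $\alpha<1$, set
\begin{equation}\label{eq:defs}
\beta\doteq1-\alpha,\qquad
\lambda\doteq\frac{\alpha}{8\beta^2},\qquad
U(R)\doteq\exp\bigl(\lambda[R]_+^2\bigr),\qquad
S_j\doteq\frac1N\sum_{i=1}^NU(R_i^j).
\end{equation}
Since $\lambda\beta^2=\alpha/8$, the original potential and the weights are
\begin{equation}\label{eq:power}
\Phi\bigl(\sqrt\alpha R\bigr)=U(R)^{\beta^2},\qquad
w_i^j=[R_i^j]_+\,U(R_i^j)^{\beta^2}.
\end{equation}

\subsection{An intuitive derivation}

An iteration first shrinks each regret from $R$ to $\beta R$ and then adds an increment of size at most $2$. The first-order effects of the increments cancel if the weights are proportional to the slope of the potential at the \emph{shrunken} regrets. This is the reason for our choice of $U$, which satisfies $U'(\beta R_i^j)=2\lambda\beta\,w_i^j$.

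The shrinking then needs no approximation. It raises $U$ to the power $\beta^2\approx1-2\alpha$. The increments turn out to add at most $4\alpha/3$ to this exponent, and to cost a further factor of about $e^{\alpha/2}$. So in each iteration $\ln S_j$ loses at least about a fraction $2\alpha/3$ of its value and gains at most about $\alpha/2$. These effects balance at $\ln S_j=3/4$.

\subsection{The bound on the average potential}

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $0<\alpha<2/3$. For all gains and all $j\ge0$, NormalHedge satisfies
\[
\frac1N\sum_{i=1}^N\Phi\bigl(\sqrt\alpha R_i^j\bigr)\le\exp\left(\frac{3}{4-6\alpha}\right).
\]
In particular, the average potential is less than $C=2.2$ whenever $\alpha\le1/40$, and hence whenever $\alpha<1/(800\ln CN)$.
\end{theorem}

\begin{sketch}
Expand the square in the exponent of $U(R_i^{j+1})$ and apply $e^z\le z+e^{2z^2/3}$ to the cross term. The linear parts sum to zero over the actions. What remains is at most $e^{4\lambda}U(R_i^j)^\theta$, where $\theta=\beta^2+4\alpha/3<1$. Jensen's inequality gives $S_{j+1}\le e^{4\lambda}S_j^\theta$, so $S_j$ never exceeds the positive fixed point of this recursion. Appendix~\ref{sec:proof} gives every step.
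\end{sketch}

\section{Related work}\label{sec:related}

\subsection{Relation to other analyses of NormalHedge}

The only earlier proof of the discounted potential bound that we know of is the original one~\cite{FH08}. Later analyses concern different, undiscounted algorithms. Chaudhuri, Freund and Hsu~\cite{CFH09} adjust the scale of the potential by a line search and control its growth through Taylor remainders. Freund, Harvey, Portella, Qi and Wang~\cite{FHPQW26} obtain a second-order bound for a variant using local self-concordance. In both cases the bounds contain terms that depend on $\ln N$.

Luo and Schapire~\cite{LS14} simplify the analysis and remove the dependence on $N$ by changing the weights from derivatives of the potential to finite differences. Their bound on the average potential grows logarithmically with time. Theorem~\ref{thm:main} concerns the original derivative weights.

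\subsection{Relation to standard techniques}

The closest precedent for our argument is the work of Chernov and Zhdanov~\cite{CZ10}. For exponential weights and their mixtures, they treat discounting as raising a potential to a power below one, derive the weights from the discounted potential, and apply Jensen's inequality. We use the same scheme.

The other ingredients are also known. The cancellation of the linear term is the Blackwell condition~\cite[Chapter~2]{CL06}, which~\cite{FH08} uses as well. Our handling of positive parts is the usual one for regret matching~\cite{HM00}. Inequalities of the form $e^z\le z+e^{\kappa z^2}$, followed by Jensen's inequality, are a standard tool for sub-Gaussian martingales. See Lan, Nemirovski and Shapiro~\cite[Lemma~2]{LNS12}, and Li and Orabona~\cite[proof of Lemma~1]{LO20}, where $\kappa=9/16$. We need only the weaker value $\kappa=2/3$, which we prove.

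Our contribution is the observation that the rescaling~\eqref{eq:defs} lets these tools apply to NormalHedge with no remainder term.

\section{Comparison of the two proofs}\label{sec:compare}

\subsection{Steps that are no longer needed}

The proof in~\cite{FH08} has four parts.
\begin{itemize}
\item It separates the actions by the sign of their regret, because $\Phi''$ jumps at zero. Here one inequality covers all actions, and the potential is never differentiated.
\item It estimates a Taylor remainder, using the induction hypothesis to bound the largest regret. This is where the condition on $\alpha\ln N$ enters. Our bound on $e^z$ holds on the whole real line, so the largest regret plays no role.
\item It maximizes the drift over constrained regret vectors, and then over the fraction of actions with non-positive regret. Jensen's inequality replaces both optimizations.
\item It combines a bound on the size of one step with a proof that the potential decreases when it lies between $2.31$ and $2.32$. Here a single recursion holds at every level.
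\end{itemize}

\subsection{A regret bound for every discount factor}

Removing the condition on $\alpha\ln N$ gives a guarantee for all $0<\alpha\le1$. If $\alpha\le1/3$, Theorem~\ref{thm:main} gives $\Psi_j\le e^{3/2}$. If $\alpha\ge1/3$, the trivial bound $R_i^j\le2/\alpha$ gives $\Psi_j\le e^{1/(2\alpha)}\le e^{3/2}$. Now suppose that at least $\epsilon N$ actions, with $0<\epsilon\le1$, have $R_i^j\ge\rho\ge0$. Then $\epsilon e^{\alpha\rho^2/8}\le e^{3/2}$, so
\[
\rho\le\sqrt{\frac{8\ln(1/\epsilon)+12}{\alpha}} .
\]
This bounds the quantile regret of~\cite{CFH09} independently of $N$. A bound of the same order was known for a different algorithm, based on defensive forecasting~\cite[Theorem~3]{CZ10}.

\section{Open problems}\label{sec:open}

Freund and Hsu ask how small $c$ can be made when the $8$ in the weights and the potential is replaced by $2c$. Their theorem and ours have $c=4$, and their continuous-time sketch approaches $c=2$. For general $c$ our exponent is $\theta=\beta^2+16\alpha/(3c)$, which can be below one only if $c>8/3$. We do not know whether an equally short argument gives a bound independent of $N$ for smaller $c$. We also do not know whether, for $c=4$, the bound $2.32$ holds for every $\alpha\le1$.

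\appendix

\section{Proof of main theorem}\label{sec:proof}

We use $\beta$, $\lambda$, $U$ and $S_j$ from~\eqref{eq:defs}, and put
\[
\theta\doteq\beta^2+\tfrac43\alpha=1-\alpha\left(\tfrac23-\alpha\right).
\]
Since $0<\alpha<2/3$, we have $0<\theta<1$.

\medskip
\begin{proof}
The theorem follows from two facts:
\begin{enumerate}
\item[(A)] $e^z\le z+e^{2z^2/3}$ for every real $z$;
\item[(B)] $S_{j+1}\le e^{4\lambda}S_j^\theta$ for every $j$.
\end{enumerate}
Indeed, $S_0=1$, so (B) gives $\ln S_j\le4\lambda/(1-\theta)$ by induction. By~\eqref{eq:power} and the concavity of $u\mapsto u^{\beta^2}$,
\[
\ln\Psi_j\le\beta^2\ln S_j\le\frac{\alpha/2}{1-\theta}=\frac{3}{4-6\alpha}.
\]
If $\alpha\le1/40$, this is at most $60/77<0.78<\ln2.2$. Moreover, $1/(800\ln(2.2N))<1/40$ for all $N\ge1$.

\medskip
(A): Since $(2k+1)!\ge6\,(2k-1)!$ for $k\ge1$, comparing power series gives $|\sinh z-z|\le\frac{z^2}{6}|\sinh z|$. Together with $|\sinh z|\le\cosh z\le e^{z^2/2}$, this yields
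\[
e^z-z=\cosh z+(\sinh z-z)\le\left(1+\frac{z^2}{6}\right)e^{z^2/2}\le e^{2z^2/3}.
\]

(B): Fix $j$ and write
\[
x_i=[R_i^j]_+,\qquad u_i=e^{\lambda x_i^2},\qquad r_i=g_i^j-g_A^j,\qquad z_i=2\lambda\beta x_ir_i .
\]
From $R_i^{j+1}\le\beta x_i+r_i$ and $|r_i|\le2$ we get
\[
\lambda[R_i^{j+1}]_+^2\le\lambda(\beta x_i+r_i)^2\le\lambda\beta^2x_i^2+z_i+4\lambda
\qquad\text{and}\qquad
z_i^2\le16\lambda^2\beta^2x_i^2=2\alpha\lambda x_i^2 .
\]
Hence, by (A) and~\eqref{eq:power},
\[
U(R_i^{j+1})\le e^{4\lambda}u_i^{\beta^2}e^{z_i}
\le e^{4\lambda}u_i^{\beta^2}\bigl(z_i+u_i^{4\alpha/3}\bigr)
=e^{4\lambda}\bigl(2\lambda\beta\,w_i^jr_i+u_i^\theta\bigr).
\]
Now $\sum_iw_i^jr_i=0$, because either all weights vanish or $g_A^j$ is the average of the gains under these weights. Averaging over $i$ and using the concavity of $u\mapsto u^\theta$, we obtain
\[
S_{j+1}\le e^{4\lambda}\cdot\frac1N\sum_{i=1}^Nu_i^\theta\le e^{4\lambda}S_j^\theta ,
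\]
which is (B).
\end{proof}

\end{document}
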